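\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,tikz-cd}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Multiplicative inclusion-exclusion]{Multiplicative inclusion-exclusion and smooth hypersurface sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
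We give a short proof of the theorem of Das and Howe that computes the stable homology of the space of smooth hypersurface sections of a smooth projective variety in any characteristic. The proof combines one explicit complex of sheaves with a diagonal map. It needs no simplicial schemes, compactifications or spectral sequences, and weights enter only to name the graded pieces at the end. It also gives the stable cup product, a canonical splitting of the weight filtration, and a linear stable range.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this note we show that homological stability for spaces of smooth hypersurface sections follows quickly from inclusion-exclusion, provided that one keeps track of products.

Fix an algebraically closed field $\kappa$, a smooth projective variety $X/\kappa$ of dimension $n$, and an ample line bundle $\cL$ on $X$. A section of a line bundle is \emph{singular at $x$} if its $1$-jet at $x$ is zero, and $U_d\subset H^0(X,\cL^d)$ denotes the open subvariety of sections that are singular nowhere. Cohomology is either \'etale with coefficients in $E=\mathbb{Q}_\ell$, for $\ell$ invertible in $\kappa$, or singular with coefficients in $E=\mathbb{Q}$, when $\kappa=\mathbb{C}$. Homology is its dual. We index weights as in \cite{DH}, so that $\Gr_W^{-k}H_i$ is the piece of weight $-i-k$ in Deligne's numbering. We write $[\sgn]$ for the part on which the symmetric group $\mfS_k$ acts by the sign character.

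Our goal is the following result of Das and Howe \cite[Theorem A]{DH}, which settles and sharpens a conjecture of Vakil and Wood \cite{VW}. We have added an explicit range.

\begin{maintheorem}\label{main.weights}
Let $i\geq 0$. For all sufficiently large $d$ and all $k\geq 0$, inclusion-exclusion gives natural isomorphisms
\[ \Gr_W^{-k}H_i(U_d)\xrightarrow{\ \sim\ } H_{i-k}(X^k)[\sgn](k), \]
and no other weights occur. If $\cL$ is very ample, then $d\geq 2i+1$ suffices.
\end{maintheorem}

It is easier to prove more. Let $m\geq 1$. We say that a line bundle $\cM$ \emph{separates $1$-jets at $m$ points} if the $1$-jets of a global section can be prescribed arbitrarily at any $m$ or fewer distinct points. For such an $\cM$, let $U\subset H^0(X,\cM)$ be the set of nowhere singular sections. There is a canonical linking map
\[ \lambda: H^j(X)(-1)\longrightarrow H^{j+1}(U), \]
recalled in \S\ref{ss.linking}. Over $\mathbb{C}$, the class $\lambda(a)$ measures linking with the locus of sections that are singular somewhere on a cycle dual to $a$.

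\begin{maintheorem}\label{main.ring}
If $\cM$ separates $1$-jets at $m$ points, then the map induced by $\lambda$ on the free graded-commutative algebra,
\[ \Sym\big(H^{\bullet-1}(X)(-1)\big)\longrightarrow H^\bullet(U), \]
is bijective in degrees less than $m$.
\end{maintheorem}

\begin{remark}
Over $\mathbb{C}$, stability was proved by Tommasi \cite{Tom} for $X=\mathbb{P}^n$, by O.~Banerjee \cite{Ban} for curves, and by Aumonier \cite{Aum} in general. Aumonier obtains the ring of Theorem \ref{main.ring}, in a similar range, from an $h$-principle and the rational homotopy theory of section spaces. The proof in \cite{DH} works over any $\kappa$ but is additive. We do not know of an earlier computation of the stable ring for general $X$ in positive characteristic.
\end{remark}

\subsection{Inclusion-exclusion and products}\label{ss.toy}
The argument is modeled on a computation with a finite set $Z$. The sum $\sum_k(-1)^k\binom{|Z|}{k}$ is $1$ if $Z$ is empty and $0$ otherwise. It is the Euler characteristic of the complex whose $k$th term consists of the alternating functions $f:Z^k\to E$, with differential
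\begin{equation}\label{eq.differential}
(\partial f)(x_0,\dots,x_k)=\sum_{t=0}^k(-1)^t f(x_0,\dots,\widehat{x_t},\dots,x_k).
\end{equation}
If $Z$ is empty, this complex is $E$ in degree zero. Otherwise it is acyclic, since for any $z\in Z$ the operator $f\mapsto f(z,-,\dots,-)$ is a contracting homotopy.

Now let $Z$ be the singular set of a varying section. Away from a locus of high codimension we obtain a complex of sheaves $K$ that computes $H^\bullet(U)$, and its $k$th term contributes at most $H^{\bullet-k}(X^k)[\sgn](-k)$. The difficulty is to show that no cancellation takes place between different terms.

There is none between the terms $k=0$ and $k=1$, because an affine space has no higher cohomology. We reduce to this case using a diagonal map between truncations,
\[ K_{\leq k}\longrightarrow (K_{\leq 1})^{\otimes k}. \]
The contribution of the $k$th term is spanned by $k$-fold products of classes from the first term. Each factor extends to $K_{\leq 1}$, so the diagonal map extends the product to $K_{\leq k}$.

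\begin{remark}
The proof in \cite{DH} has two halves. The first establishes approximate cohomological descent for the nerve of a partially ordered scheme of zero-cycles, then compares the first page of the resulting spectral sequence with a complex due to O.~Banerjee. The second proves degeneration: the first differential is computed on a compactification, and the others are killed by spreading out and applying the Weil conjectures.

We avoid the first half by starting from $K$. This complex is not new. It is the augmented alternating complex of Goryunov and Mond \cite{GM}, and Banerjee \cite{Ban} applies such complexes to discriminants. Our contribution is to replace the second half by the diagonal map (Lemma \ref{lemma.diagonal}) and the product formula (Proposition \ref{prop.terms}). The general theorems of \cite{DH} on partially ordered spaces and schemes are neither used nor reproved here.
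\end{remark}

\subsection{Outline}
In \S\ref{s.prelim} we list the standard facts that we use and prove a lemma on sign cohomology. In \S\ref{s.complex} we construct $K$ and compute the contribution of each term. In \S\ref{s.stability} we prove Theorem \ref{main.ring} and deduce Theorem \ref{main.weights}.

\section{Preliminaries}\label{s.prelim}

Points of varieties are $\kappa$-points. Since Theorem \ref{main.ring} asserts that a given map is bijective, we may fix an isomorphism $E(1)\cong E$ and omit Tate twists while proving it. Cohomology classes are taken to be homogeneous, $|a|$ is the degree of $a$, and $\pm$ denotes a sign that depends only on degrees.

\subsection{Sheaves and products}
Let $S$ be a smooth variety. We work with bounded complexes of constructible $E$-sheaves on $S$ and their derived category, using \cite{BS} for $\ell$-adic coefficients. For such a complex $G$, put
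\[ h^q(G):=\Hom_{D(S)}(G,E_S[q]). \]
This is contravariant in $G$, takes short exact sequences to long exact sequences, and satisfies $h^q(G[-k])=h^{q+k}(G)$. We call pullback to a subcomplex \emph{restriction}. Tensoring morphisms gives products
\[ h^q(G)\otimes h^{q'}(G')\longrightarrow h^{q+q'}(G\otimes G'), \]
natural in $G$ and $G'$.

For $T\subset S$ locally closed, let $E_T$ be the constant sheaf on $T$ extended by zero. Then $h^q(E_T)=H^q_T(S)$ is cohomology with supports in $T$, computed in any open set in which $T$ is closed. On these groups the product above is the cup product, up to sign. In particular $h^q(E_T)=H^q(T)$ when $T$ is open.

Besides proper base change, Poincar\'e duality and homotopy invariance for vector bundles, we use the following textbook facts. See \cite[XVI--XVIII]{SGA4} and \cite[Cycle]{SGA45} for \'etale cohomology, and \cite{Ive} for singular cohomology.

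\begin{enumerate}
\item[(F1)] \emph{Removing a closed set.} If $T\subset S$ is closed of codimension at least $c$, then $H^j(S)\to H^j(S\setminus T)$ is bijective for $j\leq 2c-2$.

\item[(F2)] \emph{Thom classes.} Let $\sigma$ be a section of a rank $r$ vector bundle on $S$, with zero scheme $T$. Pulling back the Thom class along $\sigma$ gives $\theta(\sigma)\in H^{2r}_T(S)$. This class commutes with pullback, and $\theta(\sigma\oplus\sigma')=\theta(\sigma)\theta(\sigma')$. If $\sigma$ is transverse to the zero section, then $b\mapsto b\,\theta(\sigma)$ is an isomorphism $H^j(T)\to H^{j+2r}_T(S)$.

\item[(F3)] \emph{Duality and K\"unneth.} Let $p:S\times X^k\to S$ be the projection and let $G$ be a complex on $S\times X^k$. Applying $Rp_!$ and composing with the trace map gives an isomorphism
\[ {\textstyle\int}:h^{q+2nk}(G)\xrightarrow{\ \sim\ }h^q(Rp_!G). \]
It is natural in $G$, and commutes with permuting the factors $X$ and with shrinking $S$. For complexes $G_1,\dots,G_k$ on $S\times X$, the K\"unneth isomorphism identifies $\bigotimes_t Rp_!G_t$ with $Rp_!\bigotimes_t \mathrm{pr}_t^*G_t$. It is compatible with traces, so for $\xi_t\in h^\bullet(G_t)$ we have
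\[ \textstyle (\int\xi_1)\otimes\dots\otimes(\int\xi_k)=\pm\int(\mathrm{pr}_1^*\xi_1\otimes\dots\otimes\mathrm{pr}_k^*\xi_k). \]
\end{enumerate}

\subsection{Sign cohomology}
Let $\Alt=\frac{1}{k!}\sum_{g\in\mfS_k}\sgn(g)g$ be the projector onto the sign part. The K\"unneth formula gives an isomorphism
\begin{equation}\label{eq.shift}
\begin{aligned}
\Sym^k\big(H^{\bullet-1}(X)\big)&\xrightarrow{\ \sim\ }H^{\bullet-k}(X^k)[\sgn],\\
a_1\cdots a_k&\longmapsto(-1)^{\sum_t(k-t)|a_t|}\Alt(a_1\times\dots\times a_k).
\end{aligned}
\end{equation}
Indeed, both sides are the quotient of $H^\bullet(X)^{\otimes k}$ by the rule that exchanging adjacent factors $a$ and $b$ multiplies by $(-1)^{(|a|+1)(|b|+1)}$.

Write $\Conf^kX\subset X^k$ for the space of ordered $k$-tuples of distinct points. The next lemma is known; its compactly supported form is credited to O.~Banerjee in \cite{DH}. We include the usual proof.

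\begin{lemma}\label{lemma.sign}
Restriction $H^\bullet(X^k)[\sgn]\to H^\bullet(\Conf^kX)[\sgn]$ is bijective.
\end{lemma}
\begin{proof}
Let $T=X^k\setminus\Conf^kX$ and let $\nu:T\to T/\mfS_k$ be the quotient map, which is finite. A stalk of $\nu_*E$ is the space of functions on an orbit. Every point of $T$ is fixed by a transposition, so $(\nu_*E)[\sgn]=0$, and hence $H^\bullet(T)[\sgn]=0$. Thus $H^\bullet_c(\Conf^kX)[\sgn]\to H^\bullet(X^k)[\sgn]$ is bijective. The map in the statement is its Poincar\'e dual.
\end{proof}

\section{The inclusion-exclusion complex}\label{s.complex}

Fix a line bundle $\cM$ that separates $1$-jets at $m$ points. Let $V=H^0(X,\cM)$, an affine space of dimension $N$. In \S\ref{ss.incidence} we discard the sections with $m$ or more singular points. In \S\ref{ss.resolution} we carry out the construction of \S\ref{ss.toy} on what remains, and in \S\ref{ss.terms} we compute $h^\bullet$ of each term.

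\subsection{Incidence varieties}\label{ss.incidence}
The $1$-jets of $\cM$ form a vector bundle of rank $n+1$ on $X$. For $0\leq k\leq m$, let $\sigma_k(s,x_1,\dots,x_k)$ be the tuple of $1$-jets of $s$ at $x_1,\dots,x_k$. This is a section of a bundle of rank $k(n+1)$ on $V\times\Conf^kX$, and we write $I_k$ for its zero scheme.

By hypothesis, $\sigma_k$ is a surjection of vector bundles over $\Conf^kX$. It is therefore transverse to the zero section, and its kernel $I_k$ is a vector bundle over $\Conf^kX$ (cf.\ \cite[Lemma 3.2]{VW}). In particular $I_k$ is smooth of pure dimension
\[ kn+N-k(n+1)=N-k. \]
We have $I_0=V$. The projection $\pi:I_1\to V$ is proper, its image is the discriminant $D=V\setminus U$, and its fiber over $s$ is the singular set $Z_s$ of $s$.

Let $B\subset D$ be the closure of the image of $I_m\to V$, so that $\dim B\leq N-m$. Put
\[ V':=V\setminus B\ \supset\ U, \]
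and write $D'$ and $I_k'$ for the parts of $D$ and $I_k$ lying over $V'$. Every $s\in V'$ has $|Z_s|<m$. Hence $\pi:I_1'\to V'$ is proper and quasi-finite, so it is finite.

\begin{lemma}\label{lemma.range}
For $0\leq k<m$ and $j+2k\leq 2m-2$, pullback
\[ H^j(X^k)[\sgn]\longrightarrow H^j(I_k')[\sgn] \]
is bijective. In particular, $H^j(V')=0$ for $0<j\leq 2m-2$.
\end{lemma}
\begin{proof}
The points $(s,x_1,\dots,x_k)\in I_k$ with $|Z_s|\geq m$ form the image of the forgetful map $I_m\to I_k$, a constructible set of dimension at most $N-m$. The rest of $I_k\setminus I_k'$ maps to $B$ with finite fibers, so it also has dimension at most $N-m$. Thus $I_k\setminus I_k'$ has codimension at least $m-k$ in $I_k$. Homotopy invariance and (F1) give equivariant isomorphisms
\[ H^j(\Conf^kX)\xrightarrow{\ \sim\ }H^j(I_k)\xrightarrow{\ \sim\ }H^j(I_k'), \]
and we apply Lemma \ref{lemma.sign}. The last assertion is the case $k=0$.
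\end{proof}

\subsection{The complex and its diagonal}\label{ss.resolution}
We now work on $V'$. Let $F=\pi_*E_{I_1'}$ and let $u:E_{V'}\to F$ be the unit. The stalk of $F^{\otimes k}$ at $s$ is the space of functions $Z_s^k\to E$. The map $u$ sends a scalar to the corresponding constant function, so it has kernel $E_U$ and image $E_{D'}$. Define
\[ K^k:=F^{\otimes k}[\sgn],\qquad \partial:=\sum_{t=0}^k(-1)^t\,\mathrm{id}^{\otimes t}\otimes u\otimes\mathrm{id}^{\otimes(k-t)}. \]
On stalks $\partial$ is given by \eqref{eq.differential}, so it maps $K^k$ to $K^{k+1}$ and $\partial^2=0$. Write $K_{\leq k}$ for the quotient complex $[K^0\to\dots\to K^k]$ of $K$, and put
\[ C:=K_{\leq 1}=[E_{V'}\xrightarrow{\ u\ }F]. \]
For every $k\geq 0$, both $E_U$ and $K^k[-k]$ are subcomplexes of $K_{\leq k}$.

\begin{lemma}\label{lemma.resolution}
We have $K=K_{\leq m-1}$, and $E_U\to K$ is a quasi-isomorphism.
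\end{lemma}
\begin{proof}
The stalk $K_s$ is the complex of \S\ref{ss.toy} for the set $Z_s$. It vanishes in degrees above $|Z_s|$, and $|Z_s|<m$. It equals $E$ if $s\in U$ and is acyclic otherwise.
\end{proof}

\begin{lemma}\label{lemma.diagonal}
For $k\geq 1$ there is a map of complexes $\Delta$ making the diagram
\[
\begin{tikzcd}
E_U \arrow[r,hook] \arrow[d,equal] & K_{\leq k} \arrow[d,"\Delta"] & {K^k[-k]} \arrow[l,hook'] \arrow[d,hook] \\
E_U^{\otimes k} \arrow[r,hook] & C^{\otimes k} & {(F[-1])^{\otimes k}} \arrow[l,hook']
\end{tikzcd}
\]
commute, where the right vertical map is the inclusion $K^k\subset F^{\otimes k}$.
\end{lemma}
\begin{proof}
In degree $j$, the complex $C^{\otimes k}$ is a sum of copies of $F^{\otimes j}$ indexed by the $j$-element subsets of $\{1,\dots,k\}$. For $g$ in a stalk of this sum and $A=\{\alpha_0<\dots<\alpha_j\}$, the Koszul sign rule gives
\[ (dg)_A(x_0,\dots,x_j)=\sum_{t=0}^j(-1)^t\,g_{A\setminus\{\alpha_t\}}(x_0,\dots,\widehat{x_t},\dots,x_j). \]
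Let $\Delta$ send $f\in K^j$ to the element all of whose components equal $f$. Comparison with \eqref{eq.differential} shows that this is a map of complexes. It is the identity in degree $0$ and the inclusion in degree $k$.
\end{proof}

\subsection{Cohomology of the terms}\label{ss.terms}
Write $\theta_k=\theta(\sigma_k)$. For $a\in H^j(X)$, the class $a\,\theta_1$ lies in $H^{j+2n+2}_{I_1'}(V'\times X)$. Using (F3), we set
\[ \gamma(a):={\textstyle\int}a\,\theta_1\ \in\ h^{j+2}(F). \]

\begin{proposition}\label{prop.terms}
For $0\leq k<m$ and $j+2k\leq 2m-2$, there is an isomorphism
\[ \gamma_k:H^j(X^k)[\sgn]\xrightarrow{\ \sim\ }h^{j+2k}(K^k) \]
such that, for all $a_1,\dots,a_k\in H^\bullet(X)$ of total degree $j$,
\[ \gamma_k\big(\Alt(a_1\times\dots\times a_k)\big)=\pm\big(\gamma(a_1)\otimes\dots\otimes\gamma(a_k)\big)\big|_{K^k}. \]
\end{proposition}
\begin{proof}
Let $Y\subset V'\times X^k$ be the $k$th fiber power of $I_1'$ over $V'$. It is finite over $V'$, and $Rp_!E_Y=F^{\otimes k}$. The open subset $I_k'\subset Y$ gives a subsheaf
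\[ G:=Rp_!E_{I_k'}\subset F^{\otimes k}, \]
whose stalk at $s$ consists of the functions on $Z_s^k$ that vanish on tuples with a repeated entry. Alternating functions have this property, so $K^k$ is the direct summand $G[\sgn]$ of $G$. Restriction $h^\bullet(G)\to h^\bullet(K^k)$ is therefore bijective on the sign part, and takes the same value on $\xi$ and on $\Alt\xi$.

By (F2) and (F3), the map $b\mapsto\int b\,\theta_k$ is an isomorphism
\[ H^j(I_k')\xrightarrow{\ \sim\ }H^{j+2k(n+1)}_{I_k'}(V'\times\Conf^kX)\xrightarrow{\ \sim\ }h^{j+2k}(G). \]
It is $\mfS_k$-equivariant, because $\theta_k=\prod_t\mathrm{pr}_t^*\theta_1$ is a product of classes of even degree. Taking sign parts and using Lemma \ref{lemma.range}, we obtain $\gamma_k$.

Finally, (F3) gives
\[ \textstyle\gamma(a_1)\otimes\dots\otimes\gamma(a_k)=\pm\int\prod_t\mathrm{pr}_t^*(a_t\,\theta_1). \]
The integrand lies in $h^\bullet(E_Y)$, and its restriction to $E_{I_k'}$ is $(a_1\times\dots\times a_k)\,\theta_k$. So the left side restricts on $G$ to $\pm\int(a_1\times\dots\times a_k)\,\theta_k$. Restricting further to $K^k$ gives the formula.
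\end{proof}

\section{The stable cohomology of smooth hypersurface sections}\label{s.stability}

Lemma \ref{lemma.resolution} and Proposition \ref{prop.terms} already bound $H^i(U)$ from above for $i<m$. We now show that products of linking classes attain the bound.

Linking classes were studied by Peters and Steenbrink \cite{PS} for projective space and by Gorinov and Konovalov \cite{GK} for general complex varieties. Tommasi's proof for $\mathbb{P}^n$ \cite{Tom} also matches an upper bound with known classes, whose independence is detected on orbits of $\mathrm{GL}_{n+1}$. For general $X/\mathbb{C}$, she announced that degeneration of the Vassiliev spectral sequence is equivalent to freeness of the stable ring (see \cite[\S1.1]{Aum}). Here the products are detected on the sheaves $K^k$. The principle that products of surviving classes survive is classical. For a sheaf-theoretic treatment of cup products on complements of subspace arrangements, see \cite{DGM}.

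We keep the notation of \S\ref{s.complex}.

\subsection{Linking classes}\label{ss.linking}
The linking map is the composite
\begin{equation}\label{eq.linking}
\lambda:H^j(X)(-1)\to H^j(I_1)(-1)\xrightarrow{\ \pi_*\ }H^{j+2}_D(V)\xrightarrow{\ \delta^{-1}\ }H^{j+1}(U).
\end{equation}
The boundary map $\delta$ is bijective because $V$ has no cohomology in positive degrees. The Gysin map $\pi_*$ multiplies by $\theta_1$, enlarges the support from $I_1$ to $D\times X$, and integrates over $X$. Thus the image of $\pi_*a$ in $H^{j+2}_{D'}(V')=h^{j+2}(E_{D'})$ is the restriction of $\gamma(a)$ to $E_{D'}\subset F$.

\begin{lemma}\label{lemma.lift}
Let $a\in H^j(X)$ with $0\leq j\leq 2m-4$. There is a class $\tilde a\in h^{j+1}(C)$ that restricts to $\gamma(a)$ on $F[-1]$ and to $\pm\lambda(a)$ on $E_U$.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma.range}, $H^{j+1}(V')=H^{j+2}(V')=0$. The short exact sequence $0\to F[-1]\to C\to E_{V'}\to 0$ then shows that restriction $h^{j+1}(C)\to h^{j+2}(F)$ is bijective. Let $\tilde a$ be the preimage of $\gamma(a)$.

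The inclusion of $E_U$ in the subcomplex $[E_{V'}\to E_{D'}]$ of $C$ is a quasi-isomorphism. It identifies restriction from this subcomplex to $E_{D'}[-1]$, up to sign, with the boundary map $\delta':H^{j+1}(U)\to H^{j+2}_{D'}(V')$. Hence
\[ \delta'(\tilde a|_{E_U})=\pm\gamma(a)|_{E_{D'}}=\pm\delta'(\lambda(a)). \]
Since $H^{j+1}(V')=0$, the map $\delta'$ is injective.
\end{proof}

\subsection{Proof of Theorem \ref{main.ring}}\label{ss.proof-ring}
Let $i<m$ and $1\leq k<m$. Then $i+k\leq 2m-2$, so Proposition \ref{prop.terms} applies with $j=i-k$. Restriction to $K^k[-k]$, followed by $\gamma_k^{-1}$, gives a map
\[ \rho:h^i(K_{\leq k})\longrightarrow h^{i+k}(K^k)\cong H^{i-k}(X^k)[\sgn]. \]
Take $a_1,\dots,a_k\in H^\bullet(X)$ of total degree $i-k$. Each has degree at most $i-k\leq i+k-2\leq 2m-4$, so Lemma \ref{lemma.lift} provides classes $\tilde a_t$. Put
\[ w:=\Delta^*(\tilde a_1\otimes\dots\otimes\tilde a_k)\ \in\ h^i(K_{\leq k}). \]
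The two squares of Lemma \ref{lemma.diagonal}, together with Proposition \ref{prop.terms}, give
\begin{equation}\label{eq.two-ends}
w|_{E_U}=\pm\lambda(a_1)\cdots\lambda(a_k),\qquad \rho(w)=\pm\Alt(a_1\times\dots\times a_k).
\end{equation}
The classes $\Alt(a_1\times\dots\times a_k)$ span $H^{i-k}(X^k)[\sgn]$, so $\rho$ is surjective. This holds in degree $i-1$ as well as in degree $i$. The long exact sequence of
\[ 0\to K^k[-k]\to K_{\leq k}\to K_{\leq k-1}\to 0 \]
therefore yields a short exact sequence
\[ 0\to h^i(K_{\leq k-1})\to h^i(K_{\leq k})\xrightarrow{\ \rho\ }H^{i-k}(X^k)[\sgn]\to 0. \]

By Lemma \ref{lemma.resolution}, $h^i(K_{\leq m-1})=H^i(U)$. So restriction to $E_U$ identifies the groups $h^i(K_{\leq k})$ with the steps $P_k$ of a filtration
\[ 0=P_{-1}\subset P_0\subset\dots\subset P_{m-1}=H^i(U), \]
and we have
\begin{equation}\label{eq.graded}
P_k/P_{k-1}\xrightarrow{\ \sim\ }H^{i-k}(X^k)[\sgn].
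\end{equation}
For $k=0$ this is Lemma \ref{lemma.range}, since $P_0=H^i(V')$.

By \eqref{eq.two-ends}, the map of Theorem \ref{main.ring} sends the degree $i$ part of $\Sym^k$ into $P_k$. By \eqref{eq.two-ends} and \eqref{eq.shift}, it sends a basis of monomials of this part to a basis of $P_k/P_{k-1}$. For $k\geq m$, the space $\Sym^k$ is zero in degree $i$. The map is therefore bijective in degree $i$. \qed

\subsection{Proof of Theorem \ref{main.weights}}
Put $m=i+1$. Choose $e\geq 1$ and $b\geq 0$ such that $\cL^e$ is very ample and $\cL^c$ is globally generated for every $c\geq b$. If $\cL$ is very ample, take $e=1$ and $b=0$. We claim that $\cL^d$ separates $1$-jets at $m$ points whenever
\[ d\geq e(2i+1)+b. \]
Let $x_1,\dots,x_k$ be distinct, with $1\leq k\leq m$. For $t\geq 2$, choose a section $f_t$ of $\cL^e$ that vanishes at $x_t$ but not at $x_1$. Choose a section $g$ of $\cL^{d-e(2k-1)}$ that does not vanish at $x_1$. As $f$ ranges over the sections of the very ample bundle $\cL^e$, the product $fgf_2^2\cdots f_k^2$ takes every $1$-jet at $x_1$, and its $1$-jets at $x_2,\dots,x_k$ are zero. Permuting the points and adding proves the claim.

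Theorem \ref{main.ring} and \eqref{eq.shift}, with the twists restored, now give an isomorphism
\begin{equation}\label{eq.splitting}
\bigoplus_{k\geq 0}H^{i-k}(X^k)[\sgn](-k)\xrightarrow{\ \sim\ }H^i(U_d).
\end{equation}
It is built from cup products and from the pullback, Gysin and boundary maps in \eqref{eq.linking}. So it involves no choices and is natural for isomorphisms of $(\kappa,X,\cL)$. For the same reason, in singular cohomology it is a morphism of mixed Hodge structures \cite{Hodge}. In \'etale cohomology it is equivariant for the absolute Galois group of any finitely generated subfield of $\kappa$ over which $X$ and $\cL$ are defined.

In either setting, $H^{i-k}(X^k)(-k)$ is pure of weight $i+k$, because $X^k$ is smooth and projective \cite{Hodge,Weil}. Hence \eqref{eq.splitting} identifies its $k$th summand with the graded piece of weight $i+k$ in $H^i(U_d)$, and no other weights occur. Dualizing gives
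\[ \Gr_W^{-k}H_i(U_d)\xrightarrow{\ \sim\ }H_{i-k}(X^k)[\sgn](k). \]
Finally, by \S\ref{ss.proof-ring}, the summands of \eqref{eq.splitting} with index at most $k$ span $P_k$. Thus the weight filtration is the filtration by truncations of the inclusion-exclusion complex, and, up to signs, the isomorphisms just obtained are dual to the inclusion-exclusion isomorphisms \eqref{eq.graded}. \qed

\end{document}
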